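\documentclass[12pt]{amsart}

\usepackage{amssymb, enumitem}
\usepackage[breaklinks=true,colorlinks=true]{hyperref}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bq{\mathbb{Q}}
\newcommand \bz{\mathbb{Z}}
\newcommand \id{\mathrm{id}}
\newcommand \rk{\operatorname{rk}}
\newcommand \Ker{\operatorname{Ker}}
\renewcommand \Im{\operatorname{Im}}
\newcommand \Span{\operatorname{Span}}
\newcommand \Tr{\operatorname{Tr}}

\newcommand \cG{\mathcal{G}}
\newcommand \cJ{\mathcal{J}}
\newcommand \cK{\mathcal{K}}
\newcommand \cL{\mathcal{L}}
\newcommand \cM{\mathcal{M}}
\newcommand \cO{\mathcal{O}}
\newcommand \cS{\mathcal{S}}
\newcommand \cT{\mathcal{T}}
\newcommand \cV{\mathcal{V}}
\newcommand \cW{\mathcal{W}}

\newcommand \ag{\mathfrak a}
\newcommand \n{\mathfrak n}
\newcommand \tg{\mathfrak t}
\newcommand \ug{\mathfrak u}
\newcommand \z{\mathfrak z}
\newcommand \so{\mathfrak{so}}
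\newcommand \ipr{(\cdot,\cdot)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\begin{document}

\title[Closed geodesics and integrability on nilmanifolds]{Density of closed geodesics and integrability on two-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the closed geodesics of a compact two-step Riemannian nilmanifold to be dense. For almost every left-invariant metric it reduces to an inequality between two integer invariants of the Lie algebra. We also prove that Butler's obstruction is the only obstruction to the Liouville integrability of the geodesic flow. For nilmanifolds associated with graphs, both the inequality and the obstruction can be read off from the maximum matchings.
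\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A compact Riemannian manifold $M$ has the \emph{density of closed geodesics property} (DCG) if the periodic orbits of its geodesic flow are dense in $TM$. Flat tori and manifolds of negative curvature have this property. The problem of deciding which two-step nilmanifolds have it goes back to Eberlein \cite{E}, who showed that both possibilities occur. Here a \emph{two-step nilmanifold} is a quotient $M=\Gamma\backslash N$, where $N$ is a simply connected, non-abelian, two-step nilpotent Lie group with a left-invariant metric and $\Gamma \subset N$ is a lattice.

Let $(\n,\ipr)$ be the metric Lie algebra of $N$, let $\z=[\n,\n]$, and let $\ag=\z^\perp$, which we identify with $\n/\z$. Every $Z \in \z$ gives an operator $J_Z \in \so(\ag)$ by the formula
\begin{equation*}
(J_ZX,Y)=(Z,[X,Y]), \qquad X,Y \in \ag.
\end{equation*}
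The vector $Z$ is called \emph{resonant} if the ratios of the nonzero eigenvalues of $J_Z$ are rational. When $J_Z$ is invertible for all $Z \ne 0$, the problem was solved by Mast \cite{M} and by Lee and Park \cite{LP}: $M$ has DCG exactly when the resonant vectors are dense in $\z$, whatever the lattice. In the \emph{singular} case, when no $J_Z$ is invertible, the results we know of concern particular families. DeMeyer \cite{DeM} treated nilmanifolds constructed from representations of $\mathfrak{su}(2)$. DeCoste \cite{DeC} found sufficient conditions for those constructed from representations of compact semisimple Lie algebras, with lattices coming from a Chevalley basis. Two eight-dimensional examples appear in \cite{S}, and some nilmanifolds associated with graphs in \cite{DDM}.

We solve the problem with no restrictions on the group, the metric or the lattice. Let $2k$ be the maximal rank of the operators $J_Z$. Call $Z$ \emph{regular} if $\rk J_Z=2k$, and consider the vector bundle
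\begin{equation*}
\cK=\{(Z,Y) \in \z \times \ag \, | \, Z \text{ is regular}, \; J_ZY=0\}.
\end{equation*}
The projection of $\log \Gamma$ to $\ag$ is a lattice $\Lambda \subset \ag$. We call a pair $(Z,Y) \in \cK$ \emph{resonant} if $Z$ is resonant and $Y$ is a real multiple of a vector of $\Lambda$.

\begin{theorem} \label{t:dcg}
For a two-step nilmanifold $M=\Gamma\backslash N$, the following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
  \item \label{it:dcg} $M$ has the density of closed geodesics property.
  \item \label{it:res} The resonant pairs are dense in $\cK$.
\end{enumerate}
\end{theorem}

If some $J_Z$ is invertible, then $Y=0$ and \eqref{it:res} is the condition of Mast, Lee and Park. In the singular case the density of resonant vectors is no longer sufficient, and the answer may depend on the lattice. For an individual metric, checking \eqref{it:res} can be a Diophantine problem: in the example in Section~\ref{s:pre}, DCG holds exactly when a certain elliptic curve has positive rank. For a typical metric, however, the arithmetic disappears. Define
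\begin{equation*}
d=\min \{\dim \z-\dim [\n,Y] \; | \; (Z,Y) \in \cK\}.
\end{equation*}
The integers $k$ and $d$ depend only on the Lie algebra $\n$.

\begin{theorem} \label{t:typical}
Fix the group $N$ and a lattice $\Gamma \subset N$.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:yes} If $d \ge k$, then $\Gamma\backslash N$ has DCG for all left-invariant metrics outside a proper algebraic subset, which does not depend on $\Gamma$.
  \item \label{it:no} If $d<k$, then for almost every left-invariant metric, the union of the periodic orbits of the geodesic flow of $\Gamma\backslash N$ is nowhere dense.
\end{enumerate}
\end{theorem}

This appears to be new also in the nonsingular case. For instance, the quaternionic Heisenberg group of dimension $4p+3$ has $d=3$ and $k=2p$. Its quotients have DCG for the metric of Heisenberg type \cite{E}, but for almost no metric when $p \ge 2$.

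The bundle $\cK$ settles a second problem. The geodesic flow of $M$ is \emph{Liouville integrable} if it has $\dim M$ Poisson commuting first integrals of class $C^\infty$ which are independent on an open, dense set. Let $\ug \subset \ag$ be the span of the kernels of the operators $J_Z$ with $Z$ regular. Butler proved integrability when some $J_Z$ is invertible \cite{B1}, and non-integrability under a condition equivalent to $[\ug,\ug] \ne 0$ \cite{B2}. Between these two cases, integrability was established for particular groups and metrics \cite{B1,S,O}. We show that it always holds there.

\begin{theorem} \label{t:int}
For a two-step nilmanifold $M=\Gamma\backslash N$, the following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
  \item \label{it:int} The geodesic flow of $M$ is Liouville integrable.
  \item \label{it:ab} $[\ug,\ug]=0$.
\end{enumerate}
In particular, integrability depends neither on the metric nor on the lattice.
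\end{theorem}

We apply the theorems to the two families mentioned above. Let $\cG$ be a simple graph with vertices $1, \dots, n$ and with $m \ge 1$ edges. The Lie algebra \emph{associated with $\cG$} \cite{DM} has a basis consisting of $e_1, \dots, e_n$ and of one central vector $[e_i,e_j]$ for every edge $\{i,j\}$, $i<j$; vectors $e_i, e_j$ with $i,j$ non-adjacent commute. Let $\nu$ be the number of edges in a maximum matching of $\cG$, and let $D$ be the set of vertices which are missed by at least one maximum matching.

\begin{corollary} \label{c:graph}
Let $N$ be associated with $\cG$ and let $\Gamma \subset N$ be any lattice.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:gae} If $m+n-|D| \ge 3\nu$, then $\Gamma\backslash N$ has DCG for almost every left-invariant metric. Otherwise it has DCG for almost none.
  \item \label{it:gall} If the subgraph induced on $D$ has no induced cycle of length at least five, then $\Gamma\backslash N$ has DCG for every left-invariant metric.
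  \item \label{it:gint} The geodesic flow of a left-invariant metric on $\Gamma\backslash N$ is Liouville integrable if and only if no two vertices of $D$ are adjacent.
\end{enumerate}
\end{corollary}

Thus bipartite graphs give both DCG and integrability for all metrics and lattices, and chordal graphs always give DCG. Odd cycles of length at least five give DCG for almost no metric.

\begin{corollary} \label{c:nr}
Suppose that $\cJ=\{J_Z \, | \, Z \in \z\}$ is a subalgebra of $\so(\ag)$, and let $\Gamma \subset N$ be any lattice. Then $\Gamma\backslash N$ has DCG if and only if the connected subgroup of $\mathrm{SO}(\ag)$ with Lie algebra $\cJ$ is compact.
\end{corollary}

The hypothesis holds for all naturally reductive nilmanifolds \cite[Theorem~2.5]{G}. The subgroup is compact whenever $\cJ$ is semisimple, so the restrictions on the representation and on the lattice in \cite{DeC} can be dropped.

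Our proof of Corollary~\ref{c:graph}\eqref{it:gall} uses an idea from Nikolayevsky's classification of geodesic orbit nilmanifolds associated with graphs \cite{N}. There a condition on all geodesics is tested only at generic $Z$, where the centraliser of $J_Z$ is the sum of $\so(\Ker J_Z)$ and the span of $J_Z, J_Z^3, \dots, J_Z^{2k-1}$, and such $Z$ are produced, for an arbitrary metric, by adding rank two elements of rapidly decreasing size. We also work at generic $Z$. The kernel of $J_Z$ gives the drift of a geodesic. The odd powers give the differentials of the functions $\Tr J_Z^{2j}$, and so tell us whether the frequencies of a geodesic can be moved independently while its drift is kept fixed. The rank two construction reappears in Lemma~\ref{l:ranktwo}.

\section{Preliminaries and example}
\label{s:pre}

Throughout, $n=\dim \ag$ and $m=\dim \z$. We need the following facts from Malcev's theory.

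\begin{proposition}[{\cite[Chapter~5]{CG}}] \label{p:malcev}
The rational span $\n_\bq$ of $\log \Gamma$ is a rational form of the Lie algebra $\n$. Every element of $\n_\bq$ has a positive integer multiple in $\log \Gamma$. The set $\z \cap \n_\bq$ is dense in $\z$, and the projection of $\n_\bq$ to $\ag$ is $\bq\Lambda$.
\end{proposition}

We often identify $Z \in \z$ with the two-form $\omega=(J_Z \cdot, \cdot)$ on $\ag$. This identifies $\z$ with the space
\begin{equation*}
\cL=\{\lambda([\cdot,\cdot]) \, | \, \lambda \in \z^*\} \subset \textstyle\bigwedge^2 (\n/\z)^*.
\end{equation*}
In these terms neither $\cL$, nor $\cK$, nor $\ug$ depends on the metric. For $Y \in \ag$ let $\cL_Y=\{\eta \in \cL \, | \, \eta(Y,\cdot)=0\}$. Then $\dim \cL_Y=m-\dim[\n,Y]$, and so $d$ is the minimum of $\dim \cL_Y$ over $\cK$.

For a regular $Z$, let $\pm \mathrm{i}\theta_1, \dots, \pm \mathrm{i}\theta_k$, with $\theta_1 \ge \dots \ge \theta_k>0$, be the nonzero eigenvalues of $J_Z$, and put $\theta=(\theta_1, \dots, \theta_k)$. These numbers depend only on $\omega$ and on the inner product $q$ induced on $\n/\z$. The $s$-th elementary symmetric function of $\theta_1^2, \dots, \theta_k^2$ equals
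\begin{equation} \label{eq:sigma}
\sigma_s(\omega)=\|\omega^s/s!\|^2,
\end{equation}
where $\omega^s$ is the exterior power. So $\sigma=(\sigma_1, \dots, \sigma_k)$ is polynomial in $\omega$ and in the entries of $q^{-1}$.

\begin{lemma} \label{l:K}
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
  \item \label{it:irr} A polynomial on $\z \times \ag$ which does not vanish identically on $\cK$ is nonzero on an open, dense subset of $\cK$.
  \item \label{it:rat} The pairs $(Z,Y)$ with $Y \in \bq\Lambda$ are dense in $\cK$. In particular, $\ug$ is spanned by vectors of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:irr} For a regular $Z$, the operator $R_Z=J_Z^{2k}+\sigma_1J_Z^{2k-2}+\dots+\sigma_k \id$ is a positive multiple of the orthogonal projection to $\Ker J_Z$. So the polynomial map $(Z,X) \mapsto (Z,R_ZX)$ sends the set of pairs with $Z$ regular onto $\cK$. The pull-back of our polynomial is nonzero on a dense set, and the image of that set is dense in $\cK$.

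\eqref{it:rat} The regular forms taking rational values on $\Lambda$ are dense in $\cL$, and their kernels are spanned by vectors of $\Lambda$. It remains to note that the kernel depends continuously on a regular form.
\end{proof}

Call $Z$ \emph{generic} if it is regular and $J_Z$ has the largest possible number of distinct eigenvalues. Unlike in \cite{N}, we have to allow multiple eigenvalues. The number of distinct eigenvalues is the rank of the matrix $(\Tr J_Z^{i+j})_{0 \le i,j<n}$, so the generic vectors form the complement of a proper algebraic subset of $\z$. Near a generic vector no eigenvalue can split. Hence on a small enough neighbourhood $\cO$ of it, the multiplicities are constant and there are smooth orthonormal vector fields $u_j,v_j: \cO \to \ag$, $j=1, \dots, k$, such that
\begin{equation*}
J_Zu_j=\theta_jv_j, \qquad J_Zv_j=-\theta_ju_j.
\end{equation*}
Any such frame at one point extends to a neighbourhood. Differentiate the identity $\theta_j=(Z,[u_j,v_j])$. The terms containing the derivatives of $u_j$ and $v_j$ vanish, as these are unit vectors, and we get
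\begin{equation} \label{eq:grad}
\nabla\theta_j=[u_j,v_j].
\end{equation}

Using left translations, we write a tangent vector to $N$ as $(\exp(x+z),X+Z)$, where $x,X \in \ag$ and $z,Z \in \z$. For $Z \in \cO$ decompose $X=Y+X_1+\dots+X_k$, with $Y \in \Ker J_Z$ and $X_j \in \Span(u_j,v_j)$. Let $\xi \in \Im J_Z$ be the solution of $J_Z\xi=X-Y$, and define
\begin{equation} \label{eq:zeta}
c=x-\xi, \qquad I_j=\frac{\|X_j\|^2}{2\theta_j}, \qquad \zeta=Z+\sum_{j=1}^k I_j\nabla\theta_j+[c,Y].
\end{equation}
Let $\cT_\cO \subset TN$ be the set on which $Z \in \cO$ and all the $I_j$ are positive, and let $\cK_\cO$ be the part of $\cK$ lying over $\cO$. The union of the sets $\cT_\cO$ is open and dense in $TN$. The pair $(Z,Y)$, the numbers $I_j$, the polar angles of the $X_j$, and the vectors $c$ and $z$ identify $\cT_\cO$ with $\cK_\cO \times \br_+^k \times T^k \times \ag \times \z$. We denote by $p: \cT_\cO \to \cK_\cO$ the projection to the first factor.

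The next lemma is a form of the computation of the period of a geodesic in \cite{E,LP,GM}. We include the proof, as the exact shape of $\zeta$ is essential.

\begin{lemma} \label{l:closed}
Along a geodesic with initial vector in $\cT_\cO$, the quantities $Z$, $Y$, $I_j$ and $\|\xi\|$ are constant and $\dot c=Y$. Its projection to $\Gamma\backslash N$ is closed if and only if $(\theta/2\pi, Y+\zeta)$ is a real multiple of a vector of $\bq^k \oplus \n_\bq$. In that case the pair $(Z,Y)$ is resonant.
\end{lemma}
\begin{proof}
A geodesic $\gamma(t)=\exp(x(t)+z(t))$ satisfies
\begin{equation*}
\dot Z=0, \qquad \dot X=J_ZX, \qquad \dot x=X, \qquad \dot z=Z+\tfrac12[x,X]
\end{equation*}
(see \cite{E}). So $\xi(t)=e^{tJ_Z}\xi(0)$, $X(t)=Y+\dot\xi(t)$ and $x(t)=c(0)+tY+\xi(t)$, which gives the first assertion. Below we write $c$ for $c(0)$.

The projection is closed with period $T>0$ if and only if $X(T)=X(0)$ and $\gamma(T)\gamma(0)^{-1} \in \Gamma$. As all the $X_j$ are nonzero, the first condition means that $T\theta/2\pi \in \bz^k$. Assume this. Then $\xi(T)=\xi(0)$, $\int_0^T \xi \, dt=0$ and $\int_0^T t\dot\xi \, dt=T\xi(0)$, whence
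\begin{equation*}
z(T)-z(0)=TZ+\tfrac{T}2[c,Y]+\tfrac{T}2[Y,\xi(0)]+\tfrac12\int_0^T[\xi,\dot\xi]\,dt.
\end{equation*}
Decompose $\xi$ along the eigenspaces of $J_Z^2$. Brackets of components with different frequencies integrate to zero. If $\xi'$ is the component with the eigenvalue $-\theta_j^2$, then \eqref{eq:grad}, for a frame with $u_j$ parallel to $\xi'$, gives $[\xi',J_Z\xi']=\theta_j^{-1}\|J_Z\xi'\|^2\nabla\theta_j$. So the last term equals $T\sum_j I_j\nabla\theta_j$. Therefore
\begin{equation*}
\log(\gamma(T)\gamma(0)^{-1})=TY+z(T)-z(0)-\tfrac{T}2[Y,c+\xi(0)]=T(Y+\zeta).
\end{equation*}
Thus the projection is closed if and only if $T(\theta/2\pi,Y+\zeta) \in \bz^k \times \log\Gamma$ for some $T>0$. The remaining assertions follow from Proposition~\ref{p:malcev}.
\end{proof}

For graphs we use a part of the Gallai--Edmonds theorem. Let $\cG[D]$ be the subgraph induced on $D$, let $\kappa$ be the number of its components, and let $A$ be the set of vertices outside $D$ which have a neighbour in $D$.

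\begin{proposition}[{\cite[Theorem~3.2.1]{LoP}}] \label{p:GE}
We have $2\nu=n-\kappa+|A|$. Deleting any vertex from a component of $\cG[D]$ leaves a graph with a perfect matching. In particular, if $\cG$ is bipartite, then $\cG[D]$ has no edges.
\end{proposition}

The following example shows what Theorem~\ref{t:dcg} can say about an individual metric.

\begin{example*}
Let $\n$ have a basis $a_1,a_2,b_1,\dots,b_4,z_1,z_2$ with the nonzero brackets
\begin{equation*}
[a_1,b_1]=[a_2,b_3]=z_1, \qquad [a_1,b_2]=[a_2,b_4]=z_2.
\end{equation*}
Let the basis be orthogonal, with $\|b_4\|^2=1/\rho$ and all the other vectors of length one, where $\rho \ne 1$ is a positive rational number. For $\tau>0$, let $\Gamma_\tau$ be the lattice generated by the exponentials of $a_1,a_2,b_1,\tau b_2,b_3,\tau b_4$. These lattices differ by automorphisms of $N$.

For $Z=tz_1+z_2$, the numbers $\theta_j^2$ are $t^2+1$ and $t^2+\rho$. Their ratio is not constant, so the resonant vectors are dense in $\z$. The kernel of $J_Z$ is $\Span(b_1-tb_2,b_3-tb_4)$. It is spanned by vectors of $\Lambda$ if $t \in \tau\bq$, and meets $\Lambda$ trivially otherwise. By Theorem~\ref{t:dcg}, the manifold $\Gamma_\tau\backslash N$ has DCG if and only if the set
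\begin{equation*}
\{t \in \tau\bq \; | \; (t^2+\rho)/(t^2+1) \text{ is the square of a rational number}\}
\end{equation*}
is dense in $\br$. For a transcendental $\tau$ this set has no nonzero elements.

For $\tau=1$, it is the set of $t$-coordinates of the affine rational points of the curve $C: y^2=(t^2+1)(t^2+\rho)$. The smooth projective model of $C$ has genus one and two rational points at infinity, so it is an elliptic curve. Each of the two components of $C(\br)$ projects onto $\br P^1$, and the closure of an infinite subgroup of $C(\br)$ contains a component. Hence \emph{$\Gamma_1\backslash N$ has DCG if and only if $C(\bq)$ has positive rank}. This is the case for $\rho=7$. Indeed, the map $(t,y) \mapsto (t^2,ty)$ shows that $C$ is isogenous to the curve $w^2=s(s+1)(s+7)$, whose point $(9/16,165/64)$ has infinite order by the Nagell--Lutz theorem. So one metric group can have two isomorphic lattices, of which only one gives DCG.
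\end{example*}

\section{Proofs of Theorems~\ref{t:dcg} and~\ref{t:typical}}
\label{s:dcg}

We begin with Theorem~\ref{t:dcg}. If the periodic vectors are dense in $\cT_\cO$, then their images under $p$ are dense in $\cK_\cO$, and these images are resonant by Lemma~\ref{l:closed}. The union of the sets $\cK_\cO$ is dense in $\cK$, and so \eqref{it:dcg} $\Rightarrow$ \eqref{it:res}.

For the converse we show that $\zeta$ can be moved freely without changing $\theta$ and $Y$. Define $\Phi: \cK_\cO \to \br^k \oplus \ag$ by $\Phi(Z,Y)=(\theta(Z)/2\pi,Y)$. The rank of $\Phi$ is locally constant on an open, dense set. Every point of that set has an open neighbourhood $\cV$ which $\Phi$ maps submersively onto a submanifold $S \subset \br^k \oplus \ag$.

\begin{lemma} \label{l:subm}
The map $\Psi=(\Phi \circ p,\zeta): p^{-1}(\cV) \to S \times \z$ is a submersion on a dense subset of $p^{-1}(\cV)$.
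\end{lemma}
\begin{proof}
As $\Phi \circ p$ is a submersion onto $S$, we need $d\zeta$ to map $\Ker d(\Phi \circ p)$ onto $\z$. Fix $(Z,Y) \in \cV$ and let
\begin{equation*}
P=\Span(\nabla\theta_1, \dots, \nabla\theta_k)+[\ag,Y] \subset \z.
\end{equation*}
Variations of $c$ and of the $I_j$ lie in $\Ker d(\Phi \circ p)$, and by \eqref{eq:zeta} their images under $d\zeta$ span $P$.

Now let $W \in \z$ be orthogonal to $P$. Since $W \perp [\ag,Y]$, we have $J_WY=0$, and so $(Z+tW,Y) \in \cK$ for small $t$. Since $W \perp \nabla\theta_j$ for all $j$, the tangent vector to this curve at $t=0$ lies in $\Ker d\Phi$. If the other coordinates are kept fixed, the corresponding derivative of $\zeta$ is $W+\sum_j I_jH_jW$, where $H_j$ is the Hessian of $\theta_j$ at $Z$. So $\Psi$ is a submersion provided
\begin{equation*}
\det\Big(\id_{P^\perp}+\sum\nolimits_j I_j \, \pi_{P^\perp}H_j|_{P^\perp}\Big) \ne 0,
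\end{equation*}
where $\pi_{P^\perp}$ is the orthogonal projection. The left-hand side is a polynomial in $(I_1, \dots, I_k)$ which equals $1$ at the origin. Hence the condition holds on a dense subset of every fibre of $p$.
\end{proof}

Assume \eqref{it:res} and let $\cW \subset TN$ be open and non-empty. Shrinking $\cW$, we may suppose that $\cW \subset p^{-1}(\cV)$ for some $\cO$ and $\cV$ as above. By Lemma~\ref{l:subm}, $\Psi(\cW)$ contains a product $S' \times \z'$ of non-empty open subsets of $S$ and $\z$. The open set $\cV \cap \Phi^{-1}(S')$ contains a resonant pair $(Z,Y)$. Multiplying $Z$ and $Y$ independently by numbers close to $1$, we stay in that set and can arrange that $\theta(Z)/2\pi \in \bq^k$ and $Y \in \bq\Lambda$. By Proposition~\ref{p:malcev}, the vectors $\zeta_0 \in \z$ with $Y+\zeta_0 \in \n_\bq$ form a coset of $\z \cap \n_\bq$, so one of them lies in $\z'$. Then $(\Phi(Z,Y),\zeta_0)$ is the image of a vector of $\cW$, and that vector gives a closed geodesic of $M$ by Lemma~\ref{l:closed}. This proves Theorem~\ref{t:dcg}.

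\medskip

We turn to Theorem~\ref{t:typical}. Call an inner product $q$ on $\n/\z$ \emph{flexible} if there is a pair $(\omega,Y) \in \cK$ such that $\dim\cL_Y=d$ and the restriction of $\sigma$ to $\cL_Y$ is a submersion at $\omega$. Equivalently, at some point of $\cK$ the linear map
\begin{equation} \label{eq:flex}
\cL \to \ag^* \oplus \br^k, \qquad \eta \mapsto (\eta(Y,\cdot),\, d\sigma_\omega(\eta)),
\end{equation}
has rank $m-d+k$, which is an upper bound for its rank on $\cK$. The minors of \eqref{eq:flex} are polynomial in $\omega$, $Y$ and $q^{-1}$. In particular, the non-flexible inner products form an algebraic set.

\begin{lemma} \label{l:flex}
If $q$ is flexible, then $\Gamma\backslash N$ has DCG for every lattice $\Gamma$.
\end{lemma}
\begin{proof}
By both parts of Lemma~\ref{l:K}, the pairs $(\omega,Y)$ such that $Y \in \bq\Lambda$ and \eqref{eq:flex} has rank $m-d+k$ are dense in $\cK$. For such a pair, $\sigma$ maps any neighbourhood of $\omega$ in $\cL_Y$ onto a neighbourhood of $\sigma(\omega)$. Approximating $\theta(\omega)$ by rational vectors, we find $\omega' \in \cL_Y$ arbitrarily close to $\omega$ with $\theta(\omega') \in \bq^k$. The pair $(\omega',Y)$ is resonant, so Theorem~\ref{t:dcg} applies.
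\end{proof}

Flexibility requires $d \ge k$. To see that nothing more is needed, we prove a symplectic analogue of a fact used by Helton, Rosenthal and Wang for inverse eigenvalue problems \cite{HRW}. Vectors $u_1,v_1,\dots,u_k,v_k$ form a \emph{symplectic system} for a two-form $\omega$ if $\omega(u_i,v_j)=\delta_{ij}$ and $\omega(u_i,u_j)=\omega(v_i,v_j)=0$.

\begin{lemma} \label{l:sympl}
Let $\cM$ be a space of two-forms on a real vector space $V$. Suppose that $\dim\cM \ge k$ and that $\omega \in \cM$ has rank $2k$. Then there is a symplectic system for $\omega$ such that the map $\mathrm{ev}: \cM \to \br^k$, $\eta \mapsto (\eta(u_j,v_j))_{j=1}^k$, is surjective.
\end{lemma}
\begin{proof}
The case $k=1$ is trivial, so let $k \ge 2$. The functionals $\eta \mapsto \eta(u,v)$ span $\cM^*$. Taking $k$ independent ones, we get $2k$ vectors such that the restriction of $\cM$ to their span has dimension at least $k$. This is a Zariski open condition on $2k$ vectors, so we can also require that they be independent and that $\omega$ be nondegenerate on their span. Hence we may assume that $\dim V=2k$ and, passing to a subspace of $\cM$ containing $\omega$, that $\dim\cM=k$. As $\mathrm{Sp}(2k,\br)$ is Zariski dense in $\mathrm{Sp}(2k,\bc)$, we may complexify.

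Let $E$ be the space of two-forms $\eta$ with $\sum_j\eta(u_j,v_j)=0$. It does not depend on the symplectic basis, and is an irreducible $\mathrm{Sp}(V)$-module. We have $\cM=\bc\omega \oplus \cM_0$, where $\cM_0=\cM \cap E$, and $\mathrm{ev}(\omega)=(1,\dots,1)$. So it suffices to show that for every $(k-1)$-dimensional subspace $\cM_0 \subset E$, some symplectic basis makes $\mathrm{ev}$ injective on $\cM_0$. The subspaces for which this fails form a closed, $\mathrm{Sp}(V)$-invariant subvariety of the Grassmannian. If it is non-empty, it has a point fixed by a Borel subgroup $B$, by Borel's fixed point theorem. We may therefore assume that $\cM_0$ is $B$-invariant.

Take the usual weight basis $x_1, \dots, x_{2k}$ of $V^*$. Every simple root vector sends $x_a$ to a multiple of $x_{a-1}$ (where $x_0=0$), and $x_1, \dots, x_k$ span a Lagrangian subspace on which $B$ acts as the full triangular group. Give $x_a \wedge x_b$ the level $a+b$. Every weight vector of $E$ has a level, which simple root vectors lower by one, and only the multiples of $x_1 \wedge x_2$ are annihilated by all of them. So if $\cM_0$ contains a weight vector of level $l$, it contains nonzero vectors of all the levels $3, \dots, l$, whence $l \le k+1$. Thus $\cM_0 \subset \bigwedge^2\Span(x_1, \dots, x_k)$. The monomials in this space have distinct weights, so $\cM_0$ is spanned by $k-1$ of them.

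Let $r \le k$ be the largest index occurring in these monomials. By $B$-invariance they include $x_1 \wedge x_b$ for $b=2, \dots, r$. The others are $x_a \wedge x_b$, where $(a,b)$ runs over a set $\cS$ of $k-r$ pairs with $2 \le a<b \le r$. Let $\varepsilon_1, \dots, \varepsilon_r$ be the standard basis of $\bc^r$, and let $(u_j',v_j')$, $j=1, \dots, k$, be the following pairs of vectors:
\begin{gather*}
(\varepsilon_a,\varepsilon_b) \quad \text{for } (a,b) \in \cS, \qquad
\Big(\varepsilon_1-\sum_{a:\,(a,b) \in \cS}\varepsilon_a,\; \varepsilon_b\Big) \quad \text{for } b=2, \dots, r, \\
\text{and} \quad (-\varepsilon_1,\; \varepsilon_2+\dots+\varepsilon_r).
\end{gather*}
These vectors span $\bc^r$, and $\sum_j u_j' \wedge v_j'=0$. So the components of the linear map $V \to \bc^r$ which sends a fixed symplectic basis to the vectors $u_j',v_j'$ are independent and span an isotropic subspace of $V^*$. By Witt's theorem, an element of $\mathrm{Sp}(V)$ carries them to $x_1, \dots, x_r$. In other words, there is a symplectic basis $u_j,v_j$ which $(x_1, \dots, x_r)$ maps to $u_j',v_j'$. The span of the bivectors $u_j' \wedge v_j'$ contains $\varepsilon_a \wedge \varepsilon_b$ for every monomial $x_a \wedge x_b \in \cM_0$. Hence $\mathrm{ev}$ is injective on $\cM_0$.
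\end{proof}

Suppose $d \ge k$. Take $(\omega,Y) \in \cK$ with $\dim\cL_Y=d$, and apply Lemma~\ref{l:sympl} to $\cM=\cL_Y$. Choose $q$ so that the vectors $u_j,v_j$ are orthogonal to one another and to $\Ker\omega$, with $\|u_j\|^2=\|v_j\|^2=j$. Then $\theta_j(\omega)=1/j$. These numbers are distinct, so $\omega$ is generic and $\theta \mapsto \sigma$ is a local diffeomorphism at $\theta(\omega)$. By \eqref{eq:grad}, $d\theta_j(\eta)=\eta(u_j,v_j)/j$, and so $q$ is flexible. The inner product $q^{-1}$ is the restriction to $(\n/\z)^*$ of the dual inner product on $\n^*$. So the metrics inducing a non-flexible $q$ form a proper algebraic subset, and assertion \eqref{it:yes} follows from Lemma~\ref{l:flex}.

Suppose $d<k$, and let $Q$ be the manifold of inner products on $\n/\z$. For $Y \in \Lambda$ with $\dim\cL_Y=d$, consider the open set
\begin{equation*}
\Omega_Y=\{(q,\omega) \in Q \times \cL_Y \; | \; \omega \text{ is regular and } \theta_1>\dots>\theta_k\}.
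\end{equation*}
The smooth map $\theta: \Omega_Y \to \br^k$ is a submersion. Indeed, multiplying $q$ by $t$ on the $j$-th invariant plane divides $\theta_j$ by $t$ and does not change the other $\theta_i$. So every non-empty fibre is a manifold of dimension $\dim Q+d-k<\dim Q$, and its projection to $Q$ has measure zero. Let $Q_0$ be the union of these projections over all such $Y$ and all the fibres over $\bq^k$. Fix a regular form $\omega_0$, and add to $Q_0$ those $q$ for which two of the $\theta_j(\omega_0)$ coincide. They form a proper algebraic subset, so $Q_0$ has measure zero.

Let $q \notin Q_0$. By Lemma~\ref{l:K}\eqref{it:irr}, the set $\cK'$ of pairs $(\omega,Y) \in \cK$ with $\dim\cL_Y=d$ and with distinct $\theta_j(\omega)$ is open and dense in $\cK$. It contains no resonant pair, since after rescaling, such a pair would have $Y \in \Lambda$ and $\theta(\omega) \in \bq^k$. By Lemma~\ref{l:closed}, the union of the sets $p^{-1}(\cK' \cap \cK_\cO)$ is an open, dense subset of $TN$ which gives no closed geodesic of $M$. The metrics inducing an element of $Q_0$ form a set of measure zero, and assertion \eqref{it:no} follows.

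\section{Proof of Theorem~\ref{t:int}}
\label{s:int}

We identify $TM$ with $T^*M$ by the metric, and write $\ell=n+m=\dim M$.

The implication \eqref{it:int} $\Rightarrow$ \eqref{it:ab} and the use of rotation vectors to prove it are due to Butler \cite{B2}. We give a short argument for completeness. Let $F=(F_1, \dots, F_\ell)$ be commuting first integrals, independent on a non-empty open set. By Sard's theorem $F$ attains a regular value. The Hamiltonian fields of the $F_i$ span the tangent spaces of that level, so the energy is constant on each of its components, and the components are compact. By the Liouville--Arnold theorem, there is an open set $\cW \cong T^\ell \times \br^\ell$ in $TM$ fibred by invariant tori.

Let $\widetilde\cW$ be a component of the preimage of $\cW$ in $TN$. Its stabiliser in $\Gamma$ is a quotient of $\pi_1(\cW)$, and hence is abelian. So the span $\ug' \subset \ag$ of the projections of the logarithms of its elements satisfies $[\ug',\ug']=0$. The function $x \bmod \ug'$ on $\widetilde\cW$ descends to $\cW$, and is therefore bounded along every orbit. By Lemma~\ref{l:closed}, we get $Y \in \ug'$ on $\widetilde\cW \cap \cT_\cO$. So $Y \in \ug'$ on a non-empty open subset of $\cK$, and by Lemma~\ref{l:K}\eqref{it:irr}, on the whole of $\cK$. Thus $\ug \subset \ug'$ and $[\ug,\ug]=0$.

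\medskip

We now prove \eqref{it:ab} $\Rightarrow$ \eqref{it:int}. For $V \in \ag$, the momenta of the left-invariant and of the right-invariant vector fields defined by $V$ are the functions
\begin{equation*}
\lambda_V=(X,V), \qquad \mu_V=(X-J_Zx,V)
\end{equation*}
on $TN$. The components of $Z$ commute with them and with one another, and with a suitable sign convention,
\begin{equation} \label{eq:poisson}
\{\mu_V,\mu_{V'}\}=-\{\lambda_V,\lambda_{V'}\}=(J_ZV,V'), \qquad \{\lambda_V,\mu_{V'}\}=0.
\end{equation}
It follows that \eqref{eq:poisson} remains true when $V$ and $V'$ are smooth functions of $Z$. On $\cT_\cO$ we have $\mu_V=(Y-J_Zc,V)$ and $I_j=(\lambda_{u_j}^2+\lambda_{v_j}^2)/(2\theta_j)$. In particular, the $I_j$ commute with one another and with all the $\mu_V$.

Let $C_1, \dots, C_l$ be a basis of $\ug$. For a regular $Z$, put $\ug_Z=(J_Z\ug)^\perp \subset \ag$. Since $\Ker J_Z \subset \ug$, we have $\dim\ug_Z=2n-2k-l$. The assumption $[\ug,\ug]=0$ gives $\ug \subset \ug_Z$. The kernel of the form $(J_Z\cdot,\cdot)$ on $\ug_Z$ is exactly $\ug$, because $J_ZV \in J_Z\ug$ implies $V \in \ug$. Let $r=n-k-l$. After shrinking $\cO$, we can complete the $C_i$ to a basis of $\ug_Z$ by a symplectic system $A_1,B_1,\dots,A_r,B_r$ depending smoothly on $Z \in \cO$. Consider the functions
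\begin{equation} \label{eq:coords}
Z, \; I_1, \dots, I_k, \; \mu_{C_1}, \dots, \mu_{C_l}; \qquad \mu_{A_1},\mu_{B_1}, \dots, \mu_{A_r},\mu_{B_r},
\end{equation}
where $Z$ stands for its $m$ components. The only nonzero brackets among them are $\{\mu_{A_i},\mu_{B_i}\}=-\{\mu_{B_i},\mu_{A_i}\}=1$.

For every $Z \in \cO$, the linear map
\begin{equation*}
\Ker J_Z \oplus \ag/\ug \to \ag/J_Z\ug=\ug_Z^*, \qquad (Y,c) \mapsto Y-J_Zc,
\end{equation*}
is an isomorphism, as $\ag=\Ker J_Z \oplus \Im J_Z$ and $\Ker J_Z \subset \ug$. So the functions \eqref{eq:coords} depend only on $(Z,Y,I,c \bmod \ug)$, and they are global coordinates on $\cK_\cO \times \br_+^k \times \ag/\ug$.

By Lemma~\ref{l:K}\eqref{it:rat}, the image of $\Lambda$ in $\ag/\ug$ is a lattice. The group $\Gamma$ preserves $Z$, $Y$ and $I$, and translates $c$ by vectors of $\Lambda$. We obtain a proper submersion
\begin{equation*}
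\varphi=(Z,Y,I,c): \; \Gamma\backslash\cT_\cO \to \cK_\cO \times \br_+^k \times \ag/(\ug+\Lambda).
\end{equation*}
It is constant along geodesics by Lemma~\ref{l:closed}, since $\dot c=Y \in \ug$. Restricting $c \bmod \ug$ to an open fundamental parallelepiped, we get an open subset $\Sigma_\cO$ of full measure in the target, on which \eqref{eq:coords} are coordinates. Their pull-backs to $\varphi^{-1}(\Sigma_\cO) \subset TM$ are first integrals with the brackets found above.

To make global integrals out of these we use the cut-off construction of Bolsinov and Jovanovi\'c \cite{BJ}. Let $\Delta \subset \Sigma_\cO$ be a closed Euclidean ball of radius $R$ in the coordinates \eqref{eq:coords}, and shift the coordinates so that they vanish at its centre. Take the squares of the $m+k+l$ coordinates of the first group in \eqref{eq:coords}, and the sums of squares of the $r$ conjugate pairs. This gives $m+k+l+r=\ell$ commuting functions $h_1, \dots, h_\ell$, and $\Delta=\{h \le R^2\}$, where $h=\sum_i h_i$. Choose a smooth function $\chi$ which vanishes on $[R^2,\infty)$ and satisfies $\chi'<0$ on $[0,R^2)$. Define
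\begin{equation*}
F_1^\Delta=\chi(h), \qquad F_i^\Delta=\chi(h)h_i, \quad i=2, \dots, \ell.
\end{equation*}
Pulled back by $\varphi$ and extended by zero, these are smooth, commuting first integrals on $TM$, supported in the compact set $\varphi^{-1}(\Delta)$. Since
\begin{equation*}
dF_1^\Delta \wedge \dots \wedge dF_\ell^\Delta=\chi'(h)\chi(h)^{\ell-1}\,dh_1 \wedge \dots \wedge dh_\ell,
\end{equation*}
they are independent almost everywhere in $\varphi^{-1}(\Delta)$.

By Vitali's covering theorem, we can cover almost all of $\z$ by countably many disjoint sets $\cO$ as above, and almost all of each $\Sigma_\cO$ by countably many disjoint closed balls. Enumerate all these balls as $\Delta_1, \Delta_2, \dots$. Their preimages in $TM$ are disjoint and have union of full measure. Fix a Riemannian metric on $TM$, and choose $\delta_a>0$ so that the derivatives of the functions $\delta_aF_i^{\Delta_a}$ of order at most $a$ are bounded by $2^{-a}$. Then the series $F_i=\sum_a \delta_aF_i^{\Delta_a}$ converge in $C^\infty$. Their partial sums are commuting first integrals, and hence so are $F_1, \dots, F_\ell$. They are independent on an open set of full measure, which proves Theorem~\ref{t:int}.

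\section{Proofs of the Corollaries}
\label{s:cor}

For Corollary~\ref{c:graph} we need the following strengthening of \cite[Lemma~3]{N}. There, rank two elements with rapidly decreasing coefficients make the eigenvalues distinct. In fact they make them functionally independent.

\begin{lemma} \label{l:ranktwo}
Suppose that a subspace $\cM \subset \cL$ contains a regular form and is spanned by forms of rank two. Then for every $q$, the restriction of $\sigma$ to $\cM$ is a submersion on an open, dense subset of $\cM$.
\end{lemma}
\begin{proof}
Write a regular form $\omega \in \cM$ as a sum of rank two forms from $\cM$. As $\omega^k \ne 0$, there are $k$ of them with $\eta_1 \wedge \dots \wedge \eta_k \ne 0$. By \eqref{eq:sigma},
\begin{equation*}
\sigma_s(t_1\eta_1+\dots+t_k\eta_k)=\Big\|\sum_{i_1<\dots<i_s}t_{i_1} \cdots t_{i_s} \, \eta_{i_1} \wedge \dots \wedge \eta_{i_s}\Big\|^2.
\end{equation*}
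In the lexicographic order, which corresponds to $t_1 \gg \dots \gg t_k$, the leading term is $\|\eta_1 \wedge \dots \wedge \eta_s\|^2(t_1 \cdots t_s)^2 \ne 0$. So distinct monomials in $\sigma_1, \dots, \sigma_k$ have distinct leading monomials in $t$, and the restrictions of the $\sigma_s$ to $\cM$ are algebraically independent. By the Jacobian criterion, their differentials are independent on an open, dense set.
\end{proof}

Let $\n$ be associated with $\cG$, and let $e^1, \dots, e^n$ be the basis of $(\n/\z)^*$ dual to $e_1, \dots, e_n$. The elements of $\cL$ are the sums $\omega=\sum t_{ij}\,e^i \wedge e^j$ over the edges. The nonzero terms of $\omega^s$ correspond to the matchings with $s$ edges, and different matchings give different monomials in the $t_{ij}$. Hence $k=\nu$.

For a regular $\omega$, the covector $e^i$ vanishes on $\Ker\omega$ if and only if $e^i \wedge \omega^\nu=0$. This holds for all regular $\omega$ if and only if $i \notin D$. So $\ug \subset \Span(e_i \, | \, i \in D)$, and by Lemma~\ref{l:K}\eqref{it:irr} there is a pair $(\omega,Y) \in \cK$ such that $\dim\cL_Y=d$ and $e^i(Y) \ne 0$ for all $i \in D$. The space $\cL$, and hence $\ug$, is invariant under rescalings of the $e_i$. Therefore $\ug=\Span(e_i \, | \, i \in D)$, and assertion \eqref{it:gint} follows from Theorem~\ref{t:int}.

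Rescale the basis so that $Y=\sum_{i \in D}e_i$. Then $\eta \in \cL_Y$ if and only if $\sum_{i \in D}\eta(e_i,e_j)=0$ for all $j$. Thus $\cL_Y$ is the direct sum of the following subspaces:
\begin{itemize}
  \item the span of the forms $e^i \wedge e^j$ over the edges which do not meet $D$;
  \item for every $j \in A$, the space of forms $\alpha \wedge e^j$, where $\alpha(Y)=0$ and $\alpha$ is a linear combination of the $e^i$ over the neighbours $i \in D$ of $j$;
  \item the cycle space of $\cG[D]$, where a cycle $i_1i_2 \dots i_s$ is identified with the form $e^{i_1} \wedge e^{i_2}+\dots+e^{i_s} \wedge e^{i_1}$.
\end{itemize}
Counting dimensions and using Proposition~\ref{p:GE}, we get
\begin{equation*}
d=m-|A|-(|D|-\kappa)=m+n-|D|-2\nu.
\end{equation*}
So assertion \eqref{it:gae} follows from Theorem~\ref{t:typical}.

The subspaces of the first two kinds are spanned by forms of rank two. The cycle space is spanned by the induced cycles, since a chord splits a cycle into two shorter ones. The cycles $123$ and $1234$ give the rank two forms $(e^1-e^3) \wedge (e^2-e^3)$ and $(e^1-e^3) \wedge (e^2-e^4)$. So under the assumption of \eqref{it:gall}, Lemma~\ref{l:ranktwo} applies to $\cM=\cL_Y$. Then every $q$ is flexible, and \eqref{it:gall} follows from Lemma~\ref{l:flex}.

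\medskip

It remains to prove Corollary~\ref{c:nr}. Let $H \subset \mathrm{SO}(\ag)$ be the connected Lie subgroup with Lie algebra $\cJ$. A nonzero $Z$ is resonant exactly when the one-parameter group $\exp(tJ_Z)$ is periodic.

If $\Gamma\backslash N$ has DCG, then by Theorem~\ref{t:dcg} such elements $J_Z$ span $\cJ$. The subgroup $[H,H]$ is compact, as $\cJ$ is a compact Lie algebra. The connected abelian group $H/[H,H]$ is generated by finitely many circles, and so is compact as well. Hence $H$ is compact.

Conversely, let $H$ be compact, and take $(Z,Y) \in \cK$ with $Y \in \bq\Lambda$. Let $\tg \subset \cJ$ be the Lie algebra of a maximal torus of $H$, with $J_Z \in \tg$. The common kernel of the elements of $\tg$ lies in $\Ker J_Z$ and is the kernel of some element of $\tg$. As $Z$ is regular, it equals $\Ker J_Z$, and so $\tg Y=0$. The generators of periodic one-parameter groups are dense in $\tg$, so $(Z,Y)$ is a limit of resonant pairs $(Z',Y)$. By Lemma~\ref{l:K}\eqref{it:rat} and Theorem~\ref{t:dcg}, the manifold $\Gamma\backslash N$ has DCG.

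\end{document}
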